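\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hf}{\tfrac12}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Bilinear multipliers with oscillating factors]
{Sharp off-diagonal estimates for bilinear Fourier multipliers with oscillating factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
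We study the bilinear Fourier multipliers $e^{i(|\xi|^s+|\eta|^s+|\xi+\eta|^s)}\sigma(\xi,\eta)$ from $L^p\times L^q$ to $L^r$, $1\le p,q,r\le\infty$, without assuming the H\"older relation. For $\sigma\in S^m_{1,0}(\R^{2n})$, we determine the critical order $m$ for all exponents if $s>1$, or if $s<1$ and $n=1$. If $s<1$ and $n\ge2$, we determine it outside three small tetrahedra of exponents; in this case a cusp caustic contributes to the answer. For $L^\infty\times L^\infty\to L^\infty$, we give a necessary and sufficient condition on $m$ for every class $S^m_{\rho,0}$, $0\le\rho\le1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $n\ge1$ is the dimension, $s$ is a positive number different from $1$, and
\[
\phi(\xi)=|\xi|^s,\qquad \Phi(\xi,\eta)=\phi(\xi)+\phi(\eta)+\phi(\xi+\eta).
\]
Our subject is the operator
\[
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}e^{i\Phi(\xi,\eta)}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta .
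\]
We call it bounded on $L^p\times L^q\to L^r$ if $\|T_\sigma(f,g)\|_{L^r}\le C\|f\|_{L^p}\|g\|_{L^q}$ for all $f,g\in\calS(\R^n)$.

\begin{defn}
For $m\in\R$ and $0\le\rho\le1$, a smooth function $\sigma$ on $\R^{2n}$ belongs to $S^m_{\rho,0}$ if $|\nabla^j\sigma(\xi,\eta)|\le C_j(1+|\xi|+|\eta|)^{m-\rho j}$ for all $j\ge0$.
\end{defn}

For linear multipliers with the factor $e^{i|\xi|^s}$, the critical orders are classical; see Sj\"olin \cite{Sj} and Miyachi \cite{M}. Bilinear multipliers with oscillating factors were studied by Bernicot and Germain \cite{BG}. A theorem of Bergfeldt, Rodr\'iguez-L\'opez, Rule and Staubach on general phases contains the following.

\begin{thmA}[{\cite[Theorem 1.4]{BRRS}}]
Let $1\le p,q,r\le\infty$, $1/p+1/q=1/r$, and
$m=-ns(|1/p-1/2|+|1/q-1/2|+|1/r-1/2|)$.
If $\sigma\in S^m_{1,0}$, then $T_\sigma$ maps $H^p\times H^q$ to $L^r$, or to $BMO$ if $r=\infty$.
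\end{thmA}

Kato, Miyachi, Shida and Tomita improved this order for three triples of exponents.

\begin{thmB}[{\cite[Theorem 1.2]{KMST}}]
Let $m_s=-ns/2-ns(1-s)$ for $s<1$, and $m_s=-n\max\{s/2,s-1\}$ for $s>1$. If $m<m_s$ and $\sigma\in S^m_{1,0}$, then $T_\sigma$ is bounded on $L^\infty\times L^\infty\to L^\infty$, $L^1\times L^\infty\to L^1$ and $L^\infty\times L^1\to L^1$.
\end{thmB}

They proved that $m_s$ cannot be increased if $s>1$. They left open the optimality for $s<1$ and the case $m=m_s$.

We improve Theorem B in two directions. The first concerns general exponents $1\le p,q,r\le\infty$. Put
\[
a=(a_1,a_2,a_3)=\Big(\frac1p,\frac1q,1-\frac1r\Big),\qquad \delta=a_1+a_2+a_3-1=\frac1p+\frac1q-\frac1r,
\]
and let $\alpha\le\beta\le\gamma$ be the numbers $a_i$ in increasing order. As usual for translation invariant operators, only $\delta\ge0$ is of interest. Define
\begin{align*}
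H&=\max\big\{\tfrac s2+(1-s)\delta,\ (1-\tfrac s2)\delta,\ \delta-s\alpha\big\},\\
G_1&=\delta+s(\hf-\alpha-\beta)+s(1-s)(\hf-\alpha),\\
G_2&=(1-\tfrac s2)\big(\delta+s(\hf-\alpha)\big),\\
G_3&=(1-\tfrac s2)\delta+\tfrac{s}{4n}(\delta-1),\\
G_4&=\max\{(s-1)(1-\alpha-\beta),\ (s-2)(1-\alpha-\beta)\},
\end{align*}
and
\[
E=\begin{cases}
\max\{H,G_1,G_2\},&\text{if }s<1,\ n=1,\\
\max\{H,G_1,G_2,G_3\},&\text{if }s<1,\ n\ge2,\\
H,&\text{if }1<s\le2,\\
\max\{H,G_4\},&\text{if }s>2.
\end{cases}
\]
We say that $a$ is \emph{exceptional} if $s<1$, $n\ge2$ and $1/2<\alpha<\beta+\gamma-1$.

\begin{thm}\label{main}
Let $1\le p,q,r\le\infty$ and $1/r\le1/p+1/q$.
\begin{enumerate}
\item If $a$ is not exceptional and $m<-nE$, then $T_\sigma$ is bounded on $L^p\times L^q\to L^r$ for every $\sigma\in S^m_{1,0}$. If $a$ is exceptional, the same is true for $m<-nH-s(2\alpha-1)/4$.
\item If $m>-nE$, then $T_\sigma$ is not bounded on $L^p\times L^q\to L^r$ for the symbol $\sigma=(1+|\xi|^2+|\eta|^2+|\xi+\eta|^2)^{m/2}$.
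\end{enumerate}
\end{thm}

The second direction keeps the exponents of Theorem B and enlarges the class of symbols. Here the answer is complete, including the critical order. Put $E_\rho=\max\{s/2,\,s-1,\,1-\rho\}$ if $s>1$. If $s<1$, put
\[
E_\rho=\begin{cases}
1-\rho,&\text{if }0\le\rho\le1-s,\\
s-(1+s)(\rho+s-1)/2,&\text{if }1-s\le\rho\le1/(1+s),\\
s-s^2/2,&\text{if }1/(1+s)\le\rho\le1.
\end{cases}
\]
This is the largest of the three expressions in each range.

\begin{thm}\label{rho}
Let $0\le\rho\le1$. The operator $T_\sigma$ is bounded on $L^\infty\times L^\infty\to L^\infty$ for every $\sigma\in S^m_{\rho,0}$ if and only if either $m<-nE_\rho$, or $s<1$, $\rho=0$ and $m=-n$. The same holds for $L^1\times L^\infty\to L^1$ and $L^\infty\times L^1\to L^1$.
\end{thm}

\begin{rem}
(1) The case $\rho=1$ answers both questions of \cite{KMST}. For $s<1$ the critical order is $-ns/2-ns(1-s)/2$, which is larger than $m_s$. For every $s$, boundedness fails at the critical order. Moreover, for $s\ge2$, Theorem B remains true for $S^m_{0,0}$.

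(2) For $L^1\times L^1\to L^\infty$ the critical order is $n(s-2)$, unless $s<1$ and $n\ge2$, when it is $n(s-2)-s/4$. The extra loss comes from cusp singularities of $\nabla\Phi$.

(3) The exceptional triples form three tetrahedra of total volume $1/16$ in $[0,1]^3$. They all satisfy $p,q<2<r$ and $\delta>1$. There our two bounds differ by at most $s/4$, and we do not determine the critical order. We also do not treat $m=-nE$, except for the exponents of Theorem \ref{rho}.
\end{rem}

Several ideas are taken from earlier work. The reduction to product symbols is due to Coifman and Meyer \cite{CM}. The use of Plancherel's theorem after localization in space, and the focusing test functions, follow \cite{KMST}. Interpolation between $L^1\times L^1\to L^\infty$ and the three estimates of type $L^2\times L^1\to L^2$ is used in \cite[Section 4]{BG} for compactly supported symbols and nondegenerate phases. What has to be added is the analysis of interactions with one small frequency, and of the degeneracy of the Hessian of $\Phi$. The latter leads to the potential of three point charges. Its critical points are counted in \cite{GNS,Four}; the local fact that we need is proved directly in the Appendix.

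Section \ref{kernels} contains the kernel estimates. Sections \ref{proofmain} and \ref{proofrho} prove the boundedness assertions of the two theorems, and Section \ref{sharp} proves the negative assertions.

\begin{notation}
Fix a radial nonincreasing $\varphi\in C_0^\infty(\R^n)$ with $\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Put $\psi=\varphi-\varphi(2\,\cdot)$, $\psi_1=\varphi$, and $\psi_\la=\psi(\cdot/\la)$ for $\la=2,4,8,\dots$. We write $|a|=a_1+a_2+a_3$, and $H(a)$, $\delta(a)$ if the triple has to be specified. The letter $M$ denotes an arbitrarily large number and $c_0$ a sufficiently small positive constant. We write $X\lessapprox Y$ if $X\le C_{\ep,M}(\la^\ep Y+\la^{-M})$ for all $\ep,M>0$. We always put
\[
t=\la^{s-2},\qquad A=\la t=\la^{s-1}.
\]
\end{notation}

\section{Estimates for kernels}\label{kernels}

We start with a standard form of the stationary phase bound.

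\begin{lem}\label{osc}
Let $b\in C_0^\infty(\R^d)$ and let $\Theta$ be real and smooth. Suppose that on $\supp b$ we have $|\nabla^jb|\lesssim1$ for $j\ge0$ and $|\nabla^j\Theta|\lesssim1$ for $j\ge2$. Suppose also that $\supp b$ is a union of $O(1)$ sets on each of which $|\nabla\Theta(u)-\nabla\Theta(v)|\gtrsim|u-v|$. Then
\[
\Big|\int e^{i\Theta}b\Big|\lesssim\big(1+\inf_{\supp b}|\nabla\Theta|\big)^{-M}.
\]
\end{lem}

\begin{proof}
Integration by parts with $(1+|\nabla\Theta|^2)^{-1}(1-i\nabla\Theta\cdot\nabla)$ gives the bound $\int_{\supp b}(1+|\nabla\Theta|)^{-M-d-1}$. The part of $\supp b$ where $|\nabla\Theta|\le2^k$ has measure $O(2^{kd})$.
\end{proof}

\begin{lem}\label{packet}
Fix a real $c\ne0$. Let $\la\ge1$, $t^{-1/2}\le\nu\le\la$ and $|\xi_0|\approx\la$. Suppose that $\theta$ is supported in $\{|\xi|\approx\la,\ |\xi-\xi_0|\lesssim\nu\}$ and that $|\nabla^j\theta|\lesssim\nu^{-j}$. Then
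\[
|(e^{ic\phi}\theta)^\vee(x)|\lesssim t^{-n/2}\Big(1+\frac{|x+c\nabla\phi(\xi_0)|}{t\nu}\Big)^{-M}.
\]
For $|x|\le c_0A$ the left side is $O(\la^{-M})$.
\end{lem}

\begin{proof}
The eigenvalues of $\phi''(\xi)$ are $s(s-1)|\xi|^{s-2}$ and, if $n\ge2$, $s|\xi|^{s-2}$. Hence Lemma \ref{osc} applies in the variable $t^{1/2}\xi$, with $\nabla\Theta=t^{-1/2}(x+c\nabla\phi(\xi))$. On $\supp\theta$ we have $|\nabla\phi(\xi)-\nabla\phi(\xi_0)|\lesssim t\nu$ and $t^{-1/2}|\nabla\phi(\xi)|\approx\la^{s/2}$. Since $t^{1/2}\le t\nu$, both claims follow.
\end{proof}

The singularity of $\phi$ at the origin is harmless. Indeed, $\phi\varphi=\sum_{j\le0}2^{js}(\phi\psi)(2^{-j}\cdot)$ has an integrable inverse Fourier transform. Therefore
\begin{equation}\label{measure}
e^{i\phi\varphi}\ \text{ and }\ e^{i(\phi-(s-1)|\xi|^2)\varphi(\xi/2)}\ \text{ are Fourier transforms of finite measures.}
\end{equation}
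In upper bounds we may thus adopt the following convention: \emph{whenever a frequency is cut off by $\psi_1$, its phase $\phi$ is replaced by $(s-1)|\cdot|^2$.}

Let $k_\la=(e^{i\phi}\psi_\la)^\vee$ and $S_\la f=k_\la*f$. Lemma \ref{packet} gives
\begin{equation}\label{k}
|k_\la(x)|\lesssim t^{-n/2}(1+|x|/A)^{-M}.
\end{equation}
Consequently
\begin{equation}\label{lin}
\|S_\la\|_{L^{1/u}\to L^{1/v}}\lesssim\la^{n(u-v+s\max\{1/2-u,\ v-1/2\})},\qquad0\le v\le u\le1.
\end{equation}
For $(u,v)=(0,0),(1,0),(1,1)$ this follows from \eqref{k}, for $(\hf,\hf)$ from Plancherel's theorem, and in general by interpolation.

Now take dyadic numbers $\la_1\approx\la_2\ge\mu$, let $\la=\max\{\la_1,\la_2\}$, and put
\begin{gather*}
\tau=\mu^{s-2},\qquad t_*=\max\{t,\tau\},\qquad B=\mu t_*,\\
K(y_1,y_2,y_3)=\int k_{\la_1}(x-y_1)k_{\la_2}(x-y_2)k_\mu(x-y_3)\,dx.
\end{gather*}
By the \emph{degenerate case} we mean the case $s<1$, $n\ge2$, $\mu\ge c_0\la$. Put $\Omega=\la^{s/(4n)}$ in this case and $\Omega=1$ otherwise.

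\begin{prop}\label{K}
We have
\[
|K(y_1,y_2,y_3)|\lesssim\Omega^n(tt_*)^{-n/2}\Big(1+\frac{|y_1-y_2|}A+\frac{|y_1+y_2-2y_3|}B\Big)^{-M}.
\]
\end{prop}

\begin{proof}
We may assume that $\la$ is large. Consider first the nondegenerate case. Write the three frequencies as $\xi-\zeta/2$, $-\xi-\zeta/2$ and $\zeta$. Then $K$ is a constant times the integral with amplitude $\psi_{\la_1}(\xi-\zeta/2)\psi_{\la_2}(\xi+\zeta/2)\psi_\mu(\zeta)$ and phase
\[
\Psi-(y_1-y_2)\cdot\xi+\hf(y_1+y_2-2y_3)\cdot\zeta,\qquad
\Psi=\phi(\xi-\zeta/2)+\phi(\xi+\zeta/2)+\phi(\zeta).
\]
On the support, $|\nabla_\xi\Psi|\lesssim A$ and $|\nabla_\zeta\Psi|\lesssim t\mu+\mu^{s-1}\lesssim B$.

We use the variables $(t^{1/2}\xi,t_*^{1/2}\zeta)$. Since $t_*^{-1/2}\le t^{-1/2}\le\la$ and $t_*^{-1/2}\le\tau^{-1/2}\le\mu$, the derivative bounds of Lemma \ref{osc} hold. The Hessian is the quadratic form
\[
P_-\big[u-\hf\sqrt{t/t_*}\,v\big]+P_+\big[u+\hf\sqrt{t/t_*}\,v\big]+t_*^{-1}\phi''(\zeta)[v],\qquad P_\pm=t^{-1}\phi''(\xi\pm\zeta/2).
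\]
If $s>1$ or $n=1$, the three terms have the same sign, and the sum has size $|u|^2+|v|^2$. If $s<1$ and $\mu<c_0\la$, then $t_*=\tau$ and $t/t_*$ is small. The Hessian is then a small perturbation of the uniformly nondegenerate form $2t^{-1}\phi''(\xi)[u]+\tau^{-1}\phi''(\zeta)[v]$. In both situations it varies by $O(\ep)$ when $\xi$ varies by $\ep\la$ and $\zeta$ by $\ep\mu$. So the last hypothesis of Lemma \ref{osc} holds as well. The lemma gives the claim, because $t^{1/2}\le A$ and $t_*^{1/2}\le B$.

In the degenerate case $t_*\approx t$ and $B\approx A$. Put $R=\la^s$. By stationary phase, each of the three kernels, evaluated at $Ax$, has the form
\[
t^{-n/2}\big\{e^{icR|x|^{-s/(1-s)}}b_i(x)+O(R^{-M}(1+|x|)^{-M})\big\}.
\]
Here $c=c(s)>0$, and the $b_i$ are supported in a fixed annulus and have uniformly bounded derivatives. The error terms are acceptable, and the main term of $K$ vanishes unless $|y_i-y_j|\lesssim A$ for all $i,j$. In the Appendix we prove that, uniformly in the $y_i$,
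\begin{equation}\label{cusp}
\Big|\int\prod_{i=1}^3e^{icR|x-y_i|^{-s/(1-s)}}b_i(x-y_i)\,dx\Big|\lesssim R^{-n/2+1/4}.
\end{equation}
Since $t^{-3n/2}A^nR^{-n/2+1/4}=\Omega^nt^{-n}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main} (1)}\label{proofmain}

\subsection{Reduction of the proof}

By duality we have to bound the form $\int T_\sigma(f_1,f_2)f_3$ on $L^{1/a_1}\times L^{1/a_2}\times L^{1/a_3}$. This form is an integral over
\[
\Gamma=\{(\xi_1,\xi_2,\xi_3)\mid\xi_1+\xi_2+\xi_3=0\}.
\]
Insert the partition of unity $\prod\psi_{\la_i}(\xi_i)$ and let $\la=\max\la_i$. In a nonzero term the two largest $\la_i$ are comparable. On its support, $\la^{-m}\sigma$ agrees with the Fourier transform of a function of bounded $L^1(\R^{2n})$ norm. Hence the term is $\la^m$ times a superposition, of bounded total mass, of the forms $\int\prod S_{\la_i}f_i$ applied to translates of the $f_i$.

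The theorem is symmetric in the $a_i$, so we may let $\la_3=\mu$ be the smallest frequency. Let $N(a)^n$ be the norm of
\[
\int S_{\la_1}f_1\cdot S_{\la_2}f_2\cdot S_\mu f_3=\int K(y)\prod f_i(y_i)\,dy
\]
on $L^{1/a_1}\times L^{1/a_2}\times L^{1/a_3}$. There are $O(1+\log\la)$ terms for each $\la$. It therefore suffices to prove, for all $a\in[0,1]^3$ with $|a|\ge1$, that
\begin{equation}\label{goal}
N(a)\lessapprox\la^{E},
\end{equation}
where $E$ is replaced by $H+s(2\alpha-1)/(4n)$ if $a$ is exceptional. We shall freely use the multilinear Riesz--Thorin theorem and the symmetry between the indices $1$ and $2$.

Call a form \emph{negligible} if its kernel is $O(\la^{-M}(1+|y_1-y_3|+|y_2-y_3|)^{-M})$ for every $M$. By the inequalities of Young and H\"older, such a form has norm $O(\la^{-M})$ whenever $|a|\ge1$.

\begin{lem}\label{loc}
Let $|a|\ge1$ and $a_i\le a_i'\le1$. Then $N(a)\lessapprox D^{|a'|-|a|}N(a')$ with $D=\max\{A,B\}$. If $a_3=a_3'$ and $a_1+a_2\ge1$, we may take $D=A$.
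\end{lem}

\begin{proof}
Split each $f_i$ according to a grid of cubes $Q$ of side $\la^\ep D$. By Proposition \ref{K}, the triples of cubes that are not mutually adjacent contribute a negligible form. By H\"older's inequality on each cube, the others contribute at most a constant times
\[
N(a')^n(\la^\ep D)^{n(|a'|-|a|)}\sum_Q\prod_i\|f_i\|_{L^{1/a_i}(3Q)}.
\]
The sum is $\lesssim\prod\|f_i\|_{L^{1/a_i}}$ because $|a|\ge1$. For the second assertion, split only $f_1$ and $f_2$.
\end{proof}

Next we consider the cube $[\hf,1]^3$. At its vertices we have
\begin{equation}\label{vert}
\begin{gathered}
N(\hf,\hf,\hf)\lesssim\mu^{1/2},\qquad N(\hf,\hf,1)\lesssim\tau^{-1/2},\qquad
N(1,\hf,\hf)\lesssim\min\{t^{-1/2},(\la\mu)^{1/2}\},\\
N(1,1,\hf)+N(1,\hf,1)\lesssim(\mu/t)^{1/2},\qquad N(1,1,1)\lesssim\Omega/t.
\end{gathered}
\end{equation}
The first line follows from H\"older's inequality and \eqref{lin}. So does the fourth bound in the degenerate case, where $\mu\approx\la$. Otherwise the fourth bound follows by taking the $L^2$ norm in one variable in Proposition \ref{K}. The last bound is immediate from that proposition.

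We divide the cube into five tetrahedra. The central one is spanned by $(1,1,1)$ and the three permutations of $(1,\hf,\hf)$. Each of the other four is spanned by one of the remaining vertices and its three neighbors. Write
\[
H=\delta+sh,\qquad h=\max\{\hf-\delta,\ -\delta/2,\ -\alpha\},\qquad l(a)=\max\{1-a_1-a_2,\ -a_3\}.
\]
Inspection of the vertices shows that $h$ and $l$ are affine on each tetrahedron. Namely, $h=-\delta/2$ on the central one, $h=\hf-\delta$ on the one containing $(\hf,\hf,\hf)$, and $h=-\alpha$ on the other three. Also $l=-a_3$ on the one containing $(1,1,\hf)$, and $l=1-a_1-a_2$ on the other four.

The values of $H$ at the vertices with $0,1,2,3$ coordinates equal to $1$ are $\hf$, $1-\frac s2$, $\frac32-\frac s2$, $2-s$. Hence \eqref{vert} gives the following at the vertices, and interpolation gives it for all $c\in[\hf,1]^3$:
\begin{equation}\label{cube}
N(c)\lesssim
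\begin{cases}
\Omega^{\omega(c)}\la^{H(c)},&\text{if }s\le2,\\
\mu^{H(c)}(\la/\mu)^{(s-2)l(c)},&\text{if }s>2.
\end{cases}
\end{equation}
Here $\omega$ is the barycentric weight of $(1,1,1)$. It equals $\delta-1$ on the central tetrahedron, $0$ on the one containing $(\hf,\hf,\hf)$, and $2\alpha-1$ on the other three, which are described by $\hf\le\alpha\le\beta+\gamma-1$.

For a general triple $a$, we put $c_i=\max\{a_i,\hf\}$ from now on. Then
\begin{equation}\label{Hc}
A^{|c|-|a|}\la^{H(c)}\le\la^{H(a)}.
\end{equation}
Indeed, this means $h(c)+|c|-|a|\le h(a)$. If $a\ne c$, then $h(c)=\max\{\hf-\delta(c),-\hf\}$. If $|c|\le2$, the left side is $\hf-\delta(a)$. If $|c|>2$, only one $a_i$ is less than $\hf$, and the left side is $-\alpha$.

\subsection{Case $s<1$}

Here $A\le B=\mu^{s-1}$. In the degenerate case $A\approx B$, so Lemma \ref{loc}, \eqref{cube} and \eqref{Hc} give $N(a)\lessapprox\Omega^{\omega(c)}\la^{H(a)}$. If $\omega(c)>0$, then $a=c$, and $a$ is either exceptional or in the central tetrahedron. In the latter case the bound is $\la^{G_3}$. Thus \eqref{goal} holds in the degenerate case.

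We now assume $\Omega=1$ and $a_1\ge a_2$. Put
\[
Y(\mu)=\mu^{s/2+(1-s)a_3}=\mu^{1/2}B^{1/2-a_3}.
\]

\emph{Step 1: $a_1\le\hf$.} By \eqref{lin}, $N(\hf,\hf,a_3)\lesssim Y(\mu)$. Lemma \ref{loc} gives
\[
N(a)\lessapprox B^{1-a_1-a_2}Y(\mu)=\mu^{s/2+(1-s)\delta}\le\la^H.
\]

\emph{Step 2: $a_1,a_3\ge\hf$.} If $a_1+a_2\ge1$, then Lemma \ref{loc} with $D=A$, \eqref{cube} and \eqref{Hc} give $N(a)\lessapprox\la^H$. Together with Step 1, this covers all vertices of the box $[\hf,1]\times[0,\hf]\times[\hf,1]$. The plane $a_1+a_3=3/2$ cuts this box into two prisms, on which $h=\hf-\delta$ and $h=-a_2$ respectively. By interpolation, $N(a)\lessapprox\la^H$ in the whole box.

\emph{Step 3: a bound for $a_3\le\hf\le a_1$.} Suppose first that $a_1+a_2\ge1$. We bound $N(c)$ by interpolating \eqref{vert} between $(\hf,\hf,\hf)$, $(1,\hf,\hf)$ and $(1,1,\hf)$. Then we lower $c_3$ to $a_3$ and $c_2$ to $a_2$ by the two assertions of Lemma \ref{loc}. This gives $N(a)\lessapprox P(\mu)$, where
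\[
P(\mu)=A^{c_2-a_2}\,t^{1/2-c_2}\,Y(\mu)\min\{\la,(t\mu)^{-1}\}^{a_1-c_2}.
\]
The function $P$ increases for $\mu\le1/A$ and is a multiple of a power of $\mu$ for $\mu\ge1/A$. Therefore
\begin{equation}\label{P}
N(a)\lessapprox P(\mu'),\qquad\mu'=\max\{\mu,1/A\}.
\end{equation}

We claim that \eqref{P} also holds if $a_1+a_2<1$. Such a triple lies on a segment from $(\hf,0,\hf)$ to a triple with $a_1+a_2=1$ that has already been treated. On this segment $c_2=\hf$ and $\log P(\mu')$ is affine in $a$. So it suffices to show that $N(\hf,0,\hf)\lessapprox(A\mu')^{1/2}$. Let $Q$ run over a grid of side $A$. Applying Plancherel's theorem to the part of $f_2$ in $\la^\ep Q$ and \eqref{k} to the rest, we get
\[
\|S_{\la_2}f_2\|_{L^2(Q)}^2\lesssim\la^{n\ep}A^n\|f_2\|_{L^\infty}^2.
\]
The spectrum of $S_\mu f_3$ lies in $\{|\xi|\le2\mu'\}$, and $A\ge1/\mu'$. Hence the Plancherel--P\'olya inequality gives $\sum_Q\sup_Q|S_\mu f_3|^2\lesssim(\mu')^n\|f_3\|_{L^2}^2$. These two estimates bound $\|S_{\la_2}f_2\cdot S_\mu f_3\|_{L^2}$ as required.

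\emph{Step 4: conclusion for $a_3\le\hf\le a_1$.} We have
\[
P(1/A)=\la^{\delta+s(1/2-a_2-a_3)+s(1-s)(1/2-a_3)}\le\la^{G_1}.
\]
If $a_2\le\hf$, then $P(\la)=\la^{s/2+(1-s)\delta}\le\la^H$, and \eqref{goal} follows from \eqref{P}.

Let $a_2\ge\hf$. Then
\[
P(t^{-1/2})=\la^{(1-s/2)(\delta+s(1/2-a_3))}\le\la^{G_2},
\]
which settles the range $\mu\le t^{-1/2}$. For $\mu\ge t^{-1/2}$ we cut the face $c_3=\hf$ of the cube along its other diagonal, $c_1+c_2=3/2$. Interpolation of \eqref{vert} on the two triangles and Lemma \ref{loc} give
\[
N(a)\lessapprox Y(\mu)\,\mu^{a_1+a_2-1}(t\mu^2)^{\max\{1-a_1-a_2,\,-1/2\}}.
\]
The right side is monotone in $\mu$. It equals $P(t^{-1/2})$ at $\mu=t^{-1/2}$, and it equals $\la^{\delta+s\max\{1/2-\delta,-a_3\}}\le\la^H$ at $\mu=\la$. This proves \eqref{goal} for $s<1$.

\subsection{Case $s>1$}

Here $B\le A$. For $1<s\le2$, \eqref{goal} follows at once from Lemma \ref{loc}, \eqref{cube} and \eqref{Hc}. Let $s>2$, so that $B=\mu t$. We have
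\[
N(a)\lessapprox A^{|c|-|a|}\mu^{H(c)}(\la/\mu)^{(s-2)l(c)}.
\]
The right side is monotone in $\mu$ and is at most $\la^{H(a)}$ at $\mu=\la$.

If $c_3=\hf$ or $l(c)=-c_3$, then $l(c)\le h(c)$. Since $2h\ge-\delta$, this implies $(s-2)l(c)\le H(c)$. So the maximum is at $\mu=\la$, and we are done.

Otherwise $a_3>\hf$, and the value at $\mu=1$ is $A^{c_1+c_2-a_1-a_2}t^{1-c_1-c_2}$. This is $A^{1-a_1-a_2}$ if $a_1,a_2\le\hf$, and $t^{1-a_1-a_2}$ if $a_1,a_2\ge\hf$. Both are at most $\la^{G_4}$.

By symmetry there remains the case $a_1<\hf$, $a_2>\hf$, $a_3>\hf$. Here we use that $K$ is concentrated where $y_3$ is near the midpoint of $y_1$ and $y_2$.

\begin{lem}\label{mid}
Let $s>2$, $a_2,a_3\ge\hf$ and $\max\{1-a_2,a_2-a_3\}\le a_1\le\hf$. Then
\[
N(a)\lessapprox Z(a):=B^{1/2-a_1}\,t^{1/2-a_2}\,\mu^{a_3-a_2+1/2+s\max\{1/2-a_3,\,a_2-1\}}.
\]
\end{lem}

\begin{proof}
Let $\|f_i\|_{L^{1/a_i}}=1$. Let $Q_z$, $z\in\Z^n$, be the standard grid of side $\la^\ep B$, and let $f_{i,z}$ be the restriction of $f_i$ to $Q_z$. By Proposition \ref{K}, \eqref{k} and $B\ge\mu^{s-1}$, our form differs by a negligible one from
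\[
\sum_{|z_1+z_2-2z_3|\le C}\int_{3Q_{z_3}}S_{\la_1}f_{1,z_1}\cdot S_{\la_2}f_{2,z_2}\cdot S_\mu f_{3,z_3}.
\]
Choose $x_i(z)\ge0$ with $\sum_zx_i(z)\le1$ and $\|f_{i,z}\|_{L^{1/a_i}}\le x_i(z)^{a_i}$, where $0^0=1$. We apply H\"older's inequality to each integral, with reciprocal exponents $\hf$, $1-a_2$, $a_2-\hf$. We then use \eqref{lin} and $\|f_{1,z}\|_{L^2}\le|Q_z|^{1/2-a_1}x_1(z)^{a_1}$. This bounds the integral by
\[
C\la^{n\ep}Z(a)^n\,u_1^{1/2}u_2^{1-a_2}x_1^{a_1}x_2^{a_2}x_3^{a_3}.
\]
Here $x_i=x_i(z_i)$, and the numbers $u_i=u_i(z_i,z_3)\ge0$ satisfy $\sum_{z_3}u_i\le1$. They record how the relevant norm of $S_{\la_i}f_{i,z_i}$ is distributed over the cubes $3Q_{z_3}$. Since $u_1,x_3\le1$,
\[
u_1^{1/2}u_2^{1-a_2}x_1^{a_1}x_2^{a_2}x_3^{a_3}
\le(u_1x_1)^{1-a_2}(u_2x_2)^{1-a_2}(x_1x_2)^{a_1+a_2-1}(x_2x_3)^{a_2-a_1}.
\]
The four exponents on the right are nonnegative and add up to $1$. Any two of the $z_i$ determine the third up to $O(1)$ choices, so each of the four products has a bounded sum. H\"older's inequality finishes the proof.
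\end{proof}

In the remaining case put $a_1^*=\max\{a_1,1-a_2,a_2-a_3\}\le\hf$. Lemmas \ref{loc} and \ref{mid} give
\[
N(a)\lessapprox A^{a_1^*-a_1}Z(a_1^*,a_2,a_3).
\]
The right side is monotone in $\mu$. At $\mu=\la$ it equals $\la^{\delta+s\max\{1/2-\delta,-a_1\}}\le\la^H$. At $\mu=1$ it is $\la$ to the power
\[
(s-2)(1-a_1-a_2)+a_1^*-a_1.
\]
This is at most $G_4$ if $a_1^*=a_1$ or $a_1^*=1-a_2$. If $a_1^*=a_2-a_3$, then $a_3\le a_2\le1$, so it is at most $(s-1)(1-a_1-a_3)\le G_4$. This completes the proof of Theorem \ref{main} (1).

\section{Proof of the sufficiency in Theorem \ref{rho}}\label{proofrho}

Regarded on $\Gamma$, both $\Phi$ and the class $S^m_{\rho,0}$ are invariant under permutations of the frequencies. So the three assertions of Theorem \ref{rho} are equivalent by duality. By translation invariance it suffices to bound $T_\sigma(f,g)(0)$ for $|f|,|g|\le1$.

\subsection{Case $m<-nE_\rho$}

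Consider a dyadic piece
\[
b(\xi,\eta)=\la^{-m}\sigma(\xi,\eta)\psi_\la(\xi)\psi_\mu(\eta)\psi_\nu(\xi+\eta).
\]
By symmetry we may assume $\mu\le\la$. Then $\nu\lesssim\la$, and $\mu\approx\la$ or $\nu\approx\la$. We have to show that $|T_b(f,g)(0)|^{1/n}\lessapprox\la^{E_\rho}$. In this subsection we put
\[
\tau=\nu^{s-2},\quad w=\la^{-\rho}/\tau,\quad D_1=\la^{s-1}+\nu^{s-1}+\la^{-\rho},\quad D_2=\mu^{s-1}+\nu^{s-1}+\la^{-\rho}.
\]
We have $|\nabla_\xi^j\nabla_\eta^k(e^{i\Phi}b)|\lesssim D_1^jD_2^k$. Hence, with an error $O(\la^{-M})$, we may restrict $f$ to $|y|\le\la^\ep D_1$ and $g$ to $|y|\le\la^\ep D_2$. Plancherel's theorem then gives
\begin{equation}\label{TW}
|T_b(f,g)(0)|^{1/n}\lessapprox(D_1D_2)^{1/2}\|W\|^{1/n},
\end{equation}
where $W$ is the operator on $L^2(\R^n)$ with kernel $e^{i\phi(\xi+\eta)}b(\xi,\eta)$.

\begin{lem}
$\|W\|^{1/n}\lessapprox\min\big\{\nu,\ (\la\mu)^{1/2},\ \tau^{-1/2}+(w\min\{w,\mu\})^{1/2}\big\}$.
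\end{lem}

\begin{proof}
The first two bounds come from Schur's test and the Hilbert--Schmidt norm. For the third we use the usual $TT^*$ argument. After a finite partition, $\xi+\eta$ lies in a ball of radius $c_0\nu$. Let $\ell=\min\{\mu,\nu,w+\tau^{-1/2}\}$. Write $W=\sum_{k\in\Z^n}W_k$ by a smooth partition of unity in $\eta$ at scale $\ell$.

The kernel of $W_kW_k^*$ is an integral in $\eta$ with phase $\phi(\xi+\eta)-\phi(\xi'+\eta)$. The gradient of this phase has size $\tau|\xi-\xi'|$, and its derivatives of order $j$ are $O(\nu^{1-j}\tau|\xi-\xi'|)$. Integration by parts bounds the kernel by
\[
C\ell^n\Big(1+\frac{\tau|\xi-\xi'|}{\la^{-\rho}+1/\ell}\Big)^{-M}.
\]
By Schur's test, $\|W_k\|^{2/n}\lesssim\ell w+1/\tau\lesssim w\min\{w,\mu\}+1/\tau$.

In the same way, since $(\la^{-\rho}+1/\nu)/\tau\le w+\tau^{-1/2}$, the kernel of $W_k^*W_{k'}$ is bounded by $C\la^n(1+|\eta-\eta'|/(w+\tau^{-1/2}))^{-M}$. It vanishes unless $|\eta-\eta'|\lesssim\min\{\mu,\nu\}$. So the pairs with $|k-k'|\ge C\la^\ep$ contribute $O(\la^{-M})$ to $W^*W$, and $\|W\|\lessapprox\sup_k\|W_k\|$.
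\end{proof}

Denote the right side of \eqref{TW} by $J$.

Let $s>1$. Then $D_i\lesssim A$ and $J\lessapprox A(\tau^{-1/2}+\la^{-\rho}/\tau)$. This is $O(\la^{s-1})$ for $s\ge2$, because $\tau\ge1$. It is $O(\la^{s/2}+\la^{1-\rho})$ for $s<2$, because $\tau\gtrsim t$.

Let $s<1$ and $\rho\le1-s$. If $\mu\approx\la$, then $D_i\nu\lesssim\la^{1-\rho}$. If $\nu\approx\la$, then $D_1\la+D_2\mu\lesssim\la^{1-\rho}$. The first two bounds of the lemma give $J\lessapprox\la^{1-\rho}$.

Let $s<1$ and $\rho>1-s$. If $\mu\approx\la$, then $D_i\approx\nu^{s-1}$ and $J\lessapprox\nu^{s/2}+\nu\la^{-\rho}\lesssim\la^{E_\rho}$. If $\nu\approx\la$, then
\[
J\lessapprox(A\mu^{s-1})^{1/2}\Big(\min\{(\la\mu)^{1/2},t^{-1/2}\}+(w\min\{w,\mu\})^{1/2}\Big).
\]
The first term is largest at $\mu=1/A$, where it equals $\la^{s-s^2/2}$. The second is largest at $\mu=w$, where it equals
\begin{equation}\label{middle}
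A^{1/2}w^{(1+s)/2}\approx\la^{s-(1+s)(\rho+s-1)/2}.
\end{equation}
Thus $J\lessapprox\la^{E_\rho}$ in all cases.

\subsection{Case $s<1$, $\rho=0$, $m=-n$}

All derivatives of $e^{i\phi(1-\varphi)}$ are bounded. By \eqref{measure}, it is therefore enough to bound $\iint\sigma\widehat f\,\widehat g$ for $\sigma\in S^{-n}_{0,0}$. We use a known argument (cf.\ \cite{KMT}). The kernel $(1+|\xi|+|\eta|)^{-n}$ defines a bounded operator on $L^2$, by Schur's test with $|\xi|^{-n/2}$. Write $f=\sum_{k\in\Z^n}f_k(\cdot-k)$ and $g=\sum_{l\in\Z^n}g_l(\cdot-l)$, with $f_k,g_l$ supported in the unit cube. Each derivative of $\widehat{f_k}$ and $\widehat{g_l}$ is bounded in $L^2$, uniformly in $k,l$. Integration by parts gives
\[
\Big|\iint e^{-i(k\cdot\xi+l\cdot\eta)}\sigma(\xi,\eta)\widehat{f_k}(\xi)\widehat{g_l}(\eta)\,d\xi d\eta\Big|\lesssim(1+|k|+|l|)^{-M},
\]
and we sum over $k$ and $l$.

\section{Sharpness of the orders}\label{sharp}

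In this section $\phi$ always means $|\cdot|^s$, and $\la\to\infty$. Fix $\chi\in C_0^\infty(\R^n)$ with $\chi\ge0$, $\chi=1$ near $0$, and sufficiently small support. Let $e_1,e_2,\dots$ be the standard basis of $\R^n$.

\subsection{Proof of Theorem \ref{main} (2)}

Let $\sigma$ be as in the statement, and suppose that $\Lambda=\int T_\sigma(f_1,f_2)f_3$ is bounded on $\prod L^{1/a_i}$. Since $\Lambda$ is symmetric, we may order the $a_i$ as we please. We show that $-m/n$ is at least each of the expressions in the definition of $E$. Put
\[
F^c[\xi_0,\nu]=\big(e^{-ic\phi}\chi((\cdot-\xi_0)/\nu)\big)^\vee.
\]
Under the hypotheses of Lemma \ref{packet}, $\|F^c[\xi_0,\nu]\|_{L^{1/u}}\lesssim(t^{-1/2}(t\nu)^u)^n$.

\emph{The first two entries of $H$, and $G_2$, $G_4$.} Let $1\le\mu\le\la$, $\tau=\mu^{s-2}$, $t^{-1/2}\le\nu\le\la$ and $\tau^{-1/2}\le\nu'\le\min\{\mu,\nu\}$. Take
\[
f_1=F^1[\la e_1,\nu],\qquad f_2=F^1[-(\la+\mu)e_1,\nu],\qquad f_3=F^1[\mu e_1,\nu'].
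\]
The integrand of $\Lambda$ on $\Gamma$ is nonnegative, and $\Lambda\approx\la^m(\nu\nu')^n$. Hence
\[
(t\nu)^{1-a_1-a_2}\,\tau^{-1/2}(\tau\nu')^{1-a_3}\lesssim\la^{-m/n}.
\]
The table lists our choices of the parameters and the resulting power of $\la$ on the left.
\[
\begin{array}{c|c|c}
\text{range of }s&(\mu,\nu,\nu')&\text{power of }\la\\\hline
\text{all}&(\la,\la,\la)&s/2+(1-s)\delta\\
\text{all}&(\la,t^{-1/2},t^{-1/2})&(1-s/2)\delta\\
s<1&(t^{-1/2},t^{-1/2},t^{-1/2})&(1-s/2)(\delta+s(1/2-a_3))\\
s>2&(1,\la,1)&(s-1)(1-a_1-a_2)\\
s>2&(1,1,1)&(s-2)(1-a_1-a_2)
\end{array}
\]

\emph{The third entry of $H$.} Take $f_1=f_2=F^0[\la e_1,\la]$, so that $\|f_i\|_{L^{1/a_i}}\approx\la^{n(1-a_i)}$. Since $\phi''(2e_1)=2^{s-2}\phi''(e_1)$, the Hessian of $\Phi$ at $(e_1,e_1)$ is the tensor product of a positive definite $2\times2$ matrix with $\phi''(e_1)$. It is therefore nondegenerate. By stationary phase, $|T_\sigma(f_1,f_2)(Ax)|\approx\la^{m+n(2-s)}$ for $x$ in a fixed neighborhood of $-\nabla\phi(e_1)-\nabla\phi(2e_1)$. Taking the $L^{1/(1-a_3)}$ norm gives $\delta-sa_3\le-m/n$.

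\emph{The number $G_1$.} Let $s<1$ and $\mu=c_0\la^{1-s}$. Take
\[
f_1=F^0[\la e_1,\la],\qquad f_2=F^2[-\la e_1,\la],\qquad f_3=F^1[\mu e_1,\mu].
\]
The phase left in $\Lambda$ is $\phi(\xi_1)-\phi(\xi_1+\xi_3)=O(c_0)$. So $|\Lambda|\approx\la^m(\la\mu)^n$, and we obtain
\[
\la^{a_1}t^{1/2}A^{-a_2}\mu^{s/2+(1-s)a_3}\lesssim\la^{-m/n}.
\]
For $a=(\gamma,\beta,\alpha)$ the left side is $\approx\la^{G_1}$.

\emph{The number $G_3$.} Let $s<1$, $n\ge2$ and $\kappa=(2-s)/(1-s)>2$. For $0<\vartheta<\pi/2$, define $\xi^0\in\Gamma$ by
\[
\xi^0_1=\cos\vartheta\,e_1+\sin\vartheta\,e_2,\qquad \xi^0_2=-\cos\vartheta\,e_1+\sin\vartheta\,e_2,\qquad \xi^0_3=-2\sin\vartheta\,e_2.
\]
The vectors $v_i=s\,\phi''(\xi_i^0)^{-1}e_1$ are
\[
v_{1,2}=(1-\kappa\cos^2\vartheta)e_1\mp\kappa\cos\vartheta\sin\vartheta\,e_2,\qquad v_3=(2\sin\vartheta)^{2-s}e_1.
\]
By the intermediate value theorem we can choose $\vartheta$ so that $v=(v_1,v_2,v_3)\in\Gamma$. Regard $\Phi=\sum\phi(\xi_i)$ as a function on $\Gamma$. For $\zeta\in\Gamma$ we have $\Phi''(\xi^0)(v,\zeta)=se_1\cdot\sum\zeta_i=0$. Reflecting the first coordinate of each $\xi_i$ and exchanging $\xi_1$ with $\xi_2$ preserves $\Phi$ and $\xi^0$, and sends $v$ to $-v$. Hence also $\Phi'''(\xi^0)(v,v,v)=0$.

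Let $R=\la^s$. Let $\chi_i$ be $\chi$ rescaled by $c_0R^{-1/4}$ in the direction of $v_i$ and by $c_0R^{-1/2}$ in the orthogonal directions. Take
\[
\widehat{f_i}(\xi)=e^{-i\nabla\phi(\la\xi_i^0)\cdot\xi}\chi_i(\xi/\la-\xi_i^0),\qquad
\|f_i\|_{L^{1/a_i}}\approx(\la^nR^{1/4-n/2})^{1-a_i}.
\]
The $v_i$ span a plane, so $\sum v_i=0$ is the only linear relation among them, up to a factor. Consequently every $\zeta\in\Gamma$ with $\prod\chi_i(\zeta_i)\ne0$ has the form $uv+O(c_0R^{-1/2})$ with $|u|\lesssim c_0R^{-1/4}$. Conversely, the product equals $1$ on a set of this shape, whose measure in $\Gamma$ is $\approx R^{1/4-n}$. For all these $\zeta$, Taylor's formula gives
\[
R\,|\Phi(\xi^0+\zeta)-\Phi(\xi^0)-\Phi'(\xi^0)\zeta|\lesssim c_0^2.
\]
Thus $|\Lambda|\gtrsim\la^{m+2n}R^{1/4-n}$, which yields $G_3\le-m/n$. Theorem \ref{main} is proved.

\subsection{Necessity in Theorem \ref{rho}}

Suppose that $T_\sigma$ is bounded on $L^\infty\times L^\infty\to L^\infty$ for all $\sigma\in S^m_{\rho,0}$. By the uniform boundedness principle, the bound is uniform on bounded subsets of $S^m_{\rho,0}$.

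Let $\la$ run over the large dyadic numbers. Let $\sigma_\la$ be a bounded family in $S^m_{\rho,0}$ supported where $|\xi|+|\eta|\approx\la$, and let $f_\la,g_\la\in\calS$ satisfy $\sum_\la(|f_\la|+|g_\la|)\lesssim1$. Then
\begin{equation}\label{sum}
\sum_\la|I_\la|<\infty,\qquad I_\la=T_{\sigma_\la}(f_\la,g_\la)(0).
\end{equation}
To see this, choose unimodular $z_\la$ with $z_\la I_\la=|I_\la|$, and independent random signs $\epsilon_\la,\epsilon'_\la$. Apply the uniform bound to finite sums $\sum z_\la\epsilon_\la\epsilon_\la'\sigma_\la$, $\sum\epsilon_\la f_\la$, $\sum\epsilon_\la'g_\la$, and take the expectation. The same argument applies if evaluation at $0$ is replaced by integration against a fixed $L^1$ function.

It is now enough to find such families with $|I_\la|\gtrsim\la^{m+nE_\rho}$. For real $\la\ge1$ and fixed $c\ne0$, put $F_\la^c=t^{n/2}(e^{-ic\phi}\psi(\cdot/\la))^\vee$. By Lemma \ref{packet},
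\begin{equation}\label{F}
|F^c_\la(x)|\lesssim\min\{|x|/A,\,A/|x|\}+\la^{-1}.
\end{equation}
Since $s\ne1$, the sum of these functions over a geometric progression of $\la$ is bounded. In (i)--(iii) we take $\sigma_\la=\la^m\psi(\xi/\la)\varphi(\eta/\la)$, which is bounded in $S^m_{1,0}$.

(i) \emph{$s<1$ and $\rho\ge1/(1+s)$.} Take $f_\la=F_\la^2$ and $g_\la=F^1_\mu$ with $\mu=c_0\la^{1-s}$. The remaining phase $\phi(\xi+\eta)-\phi(\xi)$ is $O(c_0)$. Hence $|I_\la|\approx\la^m(\la\mu)^{ns/2}\approx\la^{m+n(s-s^2/2)}$.

(ii) \emph{$1<s<2$ and $\rho\ge1-s/2$.} Take $f_\la=F^2_\la$ and $g_\la=g(\cdot/A)$, where $g\in C_0^\infty(\R^n\setminus\{0\})$ equals $1$ on $\nabla\phi(\supp\psi)$. After the substitution $(\xi,\eta)\mapsto(\la\xi,\eta/A)$, the remaining phase tends to $\nabla\phi(\xi)\cdot\eta$. By dominated convergence, $\la^{-m-ns/2}I_\la\to(2\pi)^{-n}\int\psi^2>0$.

(iii) \emph{$s\ge2$.} Take $f_\la=g_\la=F^1_\la$, and integrate against $F^1_1$ instead of evaluating at $0$. The integrand on $\Gamma$ is nonnegative, and $I_\la\approx\la^mt^n\la^n=\la^{m+n(s-1)}$.

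(iv) \emph{$s<1$ and $\rho\le1-s$.} Let $\theta(\xi)=\chi(\xi/\la-e_1)e^{i\la^{-1-\rho}|\xi|^2}$, and take
\[
\sigma_\la=\la^me^{-i\Phi}\theta(\xi)\theta(\eta),\qquad f_\la=g_\la=\la^{-n(1+\rho)/2}(\overline\theta)^\vee.
\]
The $\sigma_\la$ are bounded in $S^m_{\rho,0}$, and $I_\la\approx\la^{m+n(1-\rho)}$. By Lemma \ref{osc}, $f_\la$ satisfies \eqref{F} with $A$ replaced by $\la^{-\rho}$. Thus \eqref{sum} applies if $\rho>0$. If $\rho=0$, we use one $\la$ at a time and obtain $m\le-n$.

In the last two cases $1-s\le\rho\le1-s/2$. Put $w=c_0\la^{-\rho}/t$, so that $\la^\rho\lesssim w\le c_0\la$. Each phase $\Psi$ below satisfies, on the support of its cutoff,
\[
|\nabla\Psi|\lesssim tw\lesssim\la^{-\rho},\qquad|\nabla^j\Psi|\lesssim\la^{s-j}\le\la^{-j\rho}\quad(j\ge2).
\]
Hence the symbols below are bounded in $S^m_{\rho,0}$.

(v) \emph{$1<s<2$ and $\rho\le1-s/2$.} The gradient of $\Psi=\phi(\xi+\eta)-2^{s-1}(\phi(\xi)+\phi(\eta))$ vanishes for $\xi=\eta$. Take
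\[
\sigma_\la=\la^m\psi(\xi/\la)\chi((\xi-\eta)/w)e^{-i\Psi},\qquad f_\la=g_\la=F_\la^{1+2^{s-1}}.
\]
The integrand is nonnegative, and $I_\la\approx\la^m(t\la w)^n\approx\la^{m+n(1-\rho)}$.

(vi) \emph{$s<1$ and $1-s\le\rho\le1/(1+s)$.} Choose $\approx(\la/w)^n$ points $\xi_k$, at mutual distance at least $w$, with $\psi(\xi_k/\la)\ge1/2$. Put $x_k=\nabla\phi(\xi_k)$ and $\Psi_k=\phi(\xi+\eta)-\phi(\xi)-x_k\cdot\eta$. With signs $\epsilon_k$ to be chosen, take
\[
\sigma_\la=\la^m\sum_k\epsilon_k\chi((\xi-\xi_k)/w)\psi(\eta/w)e^{-i\Psi_k},\qquad f_\la=F^2_\la.
\]
Then, with $k_w=(e^{i\phi}\psi(\cdot/w))^\vee$ and positive numbers $d_k\approx1$,
\[
I_\la=\la^mt^{n/2}w^n\int\sum_k\epsilon_kd_k\,k_w(x_k-y)\,g_\la(y)\,dy.
\]
We have $|x_k|\lesssim c_0^{1-s}w^{s-1}$. By stationary phase there is an annulus $U=\{C_1<w^{1-s}|y|<C_2\}$ on which $|k_w(x_k-y)|\approx w^{n(1-s/2)}$ for all $k$. By Khintchine's inequality, for some choice of signs the sum over $k$ has $L^1(U)$ norm $\gtrsim(\la/w)^{n/2}w^{ns/2}$. Hence there is $g_\la\in C_0^\infty(U)$ with $|g_\la|\le1$ and
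\[
|I_\la|\gtrsim\la^m(A^{1/2}w^{(1+s)/2})^n\approx\la^{m+nE_\rho};
\]
see \eqref{middle}. The annuli $U$ have bounded overlap as $\la$ varies, so \eqref{sum} applies. This completes the proof of Theorem \ref{rho}.

\section*{Appendix}

We prove \eqref{cusp}. Let $0<s<1$, $n\ge2$ and $\kappa=(2-s)/(1-s)$. Up to a constant factor, the phase is $RV$, where
\[
V(x)=\frac1{\kappa-2}\sum_{i=1}^3|z_i|^{2-\kappa},\qquad z_i=x-y_i.
\]
After a translation, $(x,y)$ ranges over a compact set on which $z_i\ne0$. So we may work near a single point $(x,y)$. Unless $x$ is a degenerate critical point of $V$, the contribution is $O(R^{-n/2})$.

At a critical point $\sum|z_i|^{-\kappa}z_i=0$, so the $z_i$ span a space $\Pi$ of dimension at most two. The Hessian
\[
V''=\sum|z_i|^{-\kappa}\big(\kappa|z_i|^{-2}z_i\otimes z_i-I\big)
\]
preserves $\Pi$ and is negative definite on $\Pi^\perp$. Its trace on $\Pi$ is positive, since $\kappa>2$. So if it is degenerate, then $\Pi$ is a plane and the kernel is a line in $\Pi$. Rotate so that the kernel is $\R e_1$ and $\Pi$ is spanned by $e_1,e_2$.

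Stationary phase in $x_2,\dots,x_n$, with parameters $(x_1,y)$, produces the factor $R^{-(n-1)/2}$. It leaves a one-dimensional integral with uniformly smooth amplitude and phase $R\widetilde V(x_1,y)$, where $\widetilde V$ is the critical value. Denote derivatives of $V$ by subscripts. At our point $V_{1j}=0$ for all $j$, and $V_{2j}=V_{11j}=0$ for $j\ge3$ by reflection symmetry. Hence
\[
\widetilde V'''=V_{111},\qquad\widetilde V''''=V_{1111}-3V_{112}^2/V_{22}.
\]
By van der Corput's lemma \cite[Chapter VIII]{St}, \eqref{cusp} follows once we show that these two numbers do not vanish together.

Define functions $X,Y$ on $\{1,2,3\}$ by
\[
X_i=(1-s)^{-1/2}\,\frac{z_i\cdot e_1}{|z_i|^2},\qquad Y_i=\frac{z_i\cdot e_2}{|z_i|^2}.
\]
Let $[\,\cdot\,]$ denote the mean with weights proportional to $|z_i|^{2-\kappa}$. Divide $V$ by the value of $\sum|z_i|^{2-\kappa}$ at our point. Direct differentiation gives
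\begin{gather*}
V_1=-\sqrt{1-s}\,[X],\qquad V_2=-[Y],\qquad V_{11}=[X^2-Y^2],\qquad V_{12}=\kappa\sqrt{1-s}\,[XY],\\
V_{22}=\big[(1-s)^{-1}Y^2-(1-s)X^2\big],\qquad V_{111}=-\kappa\sqrt{1-s}\,[X^3-3XY^2],\\
V_{112}=\kappa\big[Y^3-(3-2s)X^2Y\big],\qquad V_{1111}=\kappa\big[(3-2s)(X^4-6X^2Y^2)+3Y^4\big].
\end{gather*}
The four quantities in the first line vanish. After a dilation we may assume $[X^2]=[Y^2]=1$, and then $V_{22}=\kappa s$. The functions $1,X,Y$ are orthonormal. As there are only three points, they form an orthonormal \emph{basis}.

Suppose that $V_{111}=0$. Put $b=[X^2Y]$, $c=[XY^2]$ and $d=[Y^3]$, so that $[X^3]=3c$. Expanding in this basis, we get
\[
X^2=1+3cX+bY,\qquad XY=bX+cY,\qquad Y^2=1+cX+dY.
\]
Parseval's identity gives
\[
[X^4]=1+9c^2+b^2,\qquad[Y^4]=1+c^2+d^2,\qquad[X^2Y^2]=b^2+c^2=1+3c^2+bd.
\]
In particular $bd=b^2-2c^2-1$. Therefore
\begin{align*}
\kappa^{-1}\widetilde V''''
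&=(3-2s)(1+3c^2-5b^2)+3(1+c^2+d^2)-\frac3s(d-3b+2sb)^2\\
&=-\frac{3(1-s)}s(d-3b)^2-2s(1+b^2+3c^2)<0.
\end{align*}
This proves \eqref{cusp}.

\end{document}
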